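# The detection threshold of the spiked noncentral Fisher model, with applications to canonical correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spike in a noncentral Fisher matrix, or in a sample canonical correlation matrix, produces an outlier only above a phase transition. We show that this transition is in general not the limit of detection, and we find the limit. The data are Gaussian, the signal has rank one and canonical correlation $\rho$, the covariance matrices are unknown and have general spectra, and the dimensions grow proportionally. The problem is governed by $\kappa=\rho^4\chi_x\chi_y$, where $\chi_x$ and $\chi_y$ are explicit chi-square divergences. One distribution-free test is consistent whenever $\kappa>1$. When $\kappa<1$, under a subcriticality condition on each sample, no test is consistent, and we determine the best possible power. We also determine the best possible accuracy for the canonical variate, and a regularized canonical correlation analysis that attains it. The classical transition turns out to be the worst case. As applications, we obtain minimax results for the classical setting without any invariance restriction, and a consistent estimator of a spike that lies below the classical transition.

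## 1. Introduction

Multivariate analysis of variance and canonical correlation analysis (CCA) both rest on the eigenvalues of a noncentral Fisher matrix [12]. In high dimension these eigenvalues are now well understood. Under the null hypothesis, [25] found their limiting distribution and [13] proved the Tracy–Widom law for the largest. A spike produces an outlier only above a phase transition of the type found in [1], which was located in [10] for the Fisher matrix and in [3] for CCA.

Zhang, Hou, Bai and Hu [27] extended the transition and the fluctuations of the outliers to noncentrality matrices with a general bulk, and used them to estimate the spikes. The angle between sample and population canonical variates was computed in [6], the critical window was described in [7], and [14] found the best power of eigenvalue tests below the transition.

All of this work concerns one statistic, which removes the unknown covariance by discarding everything that is not invariant under linear maps. The question behind it is how weak a signal can be detected and estimated *from the data* when the covariance is unknown. We answer it for a signal of rank one in two models.

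**Model F.** We observe the $p\times n$ matrix $X=(X_1,X_2)=(\Xi+\Sigma^{1/2}Z_1,\ \Sigma^{1/2}Z_2)$, where $Z_1$ and $Z_2$ are independent standard real Gaussian arrays with $q$ and $n-q$ columns. The noncentral Fisher matrix is
$$\mathbf F=\frac{X_1X_1^T}{q}\Big(\frac{X_2X_2^T}{n-q}\Big)^{-1}.$$
We take $\Xi=dv^T$ with $|v|=1$, so that the population spike is $\ell=d^T\Sigma^{-1}d/q$. Put
$$\Sigma_x=\Sigma+\Xi\Xi^T/n,\qquad \rho^2=\frac{q\ell}{n+q\ell},\qquad x=X^Ta,\qquad y=\sqrt n\,(v^T,0)^T,$$
where $a$ is the positive multiple of $\Sigma^{-1}d$ with $a^T\Sigma_xa=1$.

**Model C.** We observe $X$ ($p\times n$) and $Y$ ($q\times n$). Their columns are $n$ independent copies of a centered Gaussian pair with covariances $\Sigma_x,\Sigma_y$ and cross-covariance $\rho\,\Sigma_xab^T\Sigma_y$, where $a^T\Sigma_xa=b^T\Sigma_yb=1$. Put $x=X^Ta$ and $y=Y^Tb$.

In both models the *canonical variates* $x,y\in\mathbb R^n$ satisfy $x=\rho y+\sqrt{1-\rho^2}\,z$, with $z$ standard Gaussian and independent of $y$. The null hypothesis is $\rho=0$, with arbitrary positive definite covariances. Alternatives are subject to the following condition.

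**Assumption a.** The eigenvalues of $\Sigma_x$ stay in a compact subset of $(0,\infty)$. Their empirical distribution tends to $H_x$, and the spectral measure of $\Sigma_x$ at the unit vector $\Sigma_x^{1/2}a$ tends to $\nu_x$. In Model C the same holds for $(\Sigma_y,b)$. The correlation tends to a limit in $(0,1)$, also written $\rho$.

**Remark 1.1.** The law of the eigenvalues of $\mathbf F$ does not depend on $H_x$ or $\nu_x$, but the difficulty of the problem does. The variate $x$ is spread unevenly over the sample principal components, whereas $\mathbf F$ weights them all equally.

Two lines of work come closest to ours. Regularized Fisher and canonical correlation matrices are studied in [17, 18], where the tuning is optimized within a chosen family of statistics. Thresholds for two-view models with white noise are studied in [11, 15, 26], and limits of estimation for a spike in structured noise in [4, 8, 28]. To our knowledge, the threshold in Models F and C with general unknown covariances was not known.

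The contributions of this paper are the threshold $\rho^4\chi_x\chi_y=1$, a test that reaches it without knowing any parameter, the exact power envelope below it, and the optimal accuracy of estimation above it. The results include $p>n$, where $\mathbf F$ does not exist.

Our centered filters and fixed-point equations have the form used in orthogonal approximate message passing [19]. The determinant method for non-Hermitian outliers is as in [5], and the comparison of a second moment with cycle statistics follows [2]. The main new tool is Lemma 6.3. It shows that, given one data matrix, its canonical variate is Gaussian up to a factor $e^{o(n)}$, although the exact conditional law involves a spherical integral of full rank.

Section 2 defines the limiting quantities, Section 3 states the main results, and Section 4 applies them. Section 5 discusses what remains open. The proofs are in Section 6.

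## 2. Preliminaries

### 2.1. Basic notions

If a symmetric matrix has eigenpairs $(\lambda_j,v_j)$, its *spectral measure* at a unit vector $v$ is $\sum_j(v\cdot v_j)^2\delta_{\lambda_j}$. The Cauchy transform of a measure $\mu$ is $\int(z-\lambda)^{-1}d\mu(\lambda)$. For an $n\times n$ matrix $A$, we write $\tau(A)=\operatorname{tr}A/n$, $\|A\|_2^2=\tau(A^TA)$, $\|A\|$ for the operator norm, and $\operatorname{spr}A$ for the spectral radius.

We put $\hat x=x/|x|$ and $\langle A\rangle_x=\hat x^TA\hat x$. Convergence of random quantities is in probability. Every symbol with index $x$ has a counterpart with index $y$.

### 2.2. Symbols and assumptions

**Assumption b.** $p/n\to c_x$ and $q/n\to c_y$, both in $(0,\infty)\setminus\{1\}$. In Model F, $c_y<1$.

**Assumption c.** $c_x\int t^2(\sigma-t)^{-2}dH_x(t)>1$ for every $\sigma\in\operatorname{supp}\nu_x$. In Model C the same holds for $y$.

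Assumption c says that the signal has no component along a supercritical spike of $\Sigma_x$, so principal component analysis of $X$ alone does not reveal it. The consistency of our test does not need this assumption.

Let $K_x=X^TX/n$. In Model C let $K_y=Y^TY/n$. In Model F let $K_y$ be the projection on the first $q$ coordinates.

Fix $B\ge1$, order the eigenvalues of $K_x$ decreasingly, and let $r=\min(p,n)$. For $1\le b\le B$, let $\Pi_b$ project on the eigenvectors whose ranks lie in $(\lfloor(b-1)r/B\rfloor,\lfloor br/B\rfloor]$. If $c_x<1$, let $\Pi_0$ project on the kernel. These are the *blocks*. Their dimensions are $n_b$, and their real linear span is $\mathcal A_x$. In Model F, $\mathcal A_y$ is spanned by $K_y$ and $I-K_y$. Put
$$\hat\chi_{x,B}=\sum_b\frac n{n_b}|\Pi_b\hat x|^4-1=\max\{\langle f\rangle_x^2:\ f\in\mathcal A_x,\ \tau(f)=0,\ \|f\|_2\le1\}.$$

### 2.3. Limiting spectral measures of $K_x$

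We omit the index $x$. Let $\psi(\omega)=\omega+c\,\omega\int t(\omega-t)^{-1}dH(t)$. For $\operatorname{Im}z\ge0$, let $\omega(z)$ be the unique solution of
$$\psi(\omega)=z,\qquad \operatorname{Im}\omega\ge0,\qquad c\int\frac{t^2\,dH(t)}{|\omega-t|^2}\le1.\tag{2.1}$$
By [24], the empirical spectral distribution of $K$ tends to the law $\mu^0$ with Cauchy transform $1/\omega(z)$. By [23], with $S=XX^T/n$ and $\operatorname{Im}z>0$,
$$a^T\big[z(z-S)^{-1}-\omega(\omega-\Sigma_x)^{-1}\big]a\to0 .$$
Hence the spectral measure of $K$ at $\hat x$ tends to the law $\mu^1$ with Cauchy transform $\int(\omega(z)-\sigma)^{-1}d\nu(\sigma)$. These limits also hold in Model F. Indeed, after a uniform rotation of $\mathbb R^n$, that model differs from a centered sample with covariance $\Sigma_x$ only by a factor $1+o(1)$ in $|x|$.

Define
$$\chi=\int\Big(\frac{d\mu^1}{d\mu^0}-1\Big)^2d\mu^0,\qquad\qquad \kappa=\rho^4\chi_x\chi_y ,$$
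with $\chi=\infty$ if the density does not exist. We always have $\chi>0$, since $\mu^1=\mu^0$ would force $\nu=\delta_0$.

The *profile* $\theta(t)$, $0<t<1$, is the value of $d\mu^1/d\mu^0$ at the upper $t$-quantile of $\mu^0$. Thus $\int\theta=1$ and $\chi=\int\theta^2-1$. In Model F we set $\theta_y=c_y^{-1}1_{(0,c_y)}$, so that $\chi_y=(1-c_y)/c_y$.

Let $\theta_B$ be obtained by averaging $\theta$ over the limiting rank interval of each block, and let $\Theta\in\mathcal A$ take these values on the blocks. An index $B$ on a limiting quantity, as in $\kappa_B$, means that $\theta$ is replaced by $\theta_B$. If $\theta$ is bounded, then $\theta_B\to\theta$ in $L^2(0,1)$.

**Lemma 2.1.** *Let Assumptions a and b hold.*

*(i) For every $\chi'<\chi$ and all large $B$, $\mathbb P(\hat\chi_B>\chi')\to1$.*

*(ii) Under Assumption c the profile is bounded,*
$$\frac{d\mu^1}{d\mu^0}(\lambda)=\int\frac{|\omega(\lambda)|^2}{|\omega(\lambda)-\sigma|^2}\,d\nu(\sigma),\tag{2.2}$$
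*and $\langle f\rangle_x=\tau(\Theta f)+o(1)$ for bounded $f\in\mathcal A$.*

*(iii) Under Assumption c there are finitely supported $(H^k,\nu^k)\to(H,\nu)$, with $\operatorname{supp}\nu^k\subset\operatorname{supp}H^k$ and all supports in one compact subset of $(0,\infty)$, whose profiles tend to $\theta$ in $L^2$.*

We call the list of limits $(\rho,c_x,c_y,H_x,\nu_x,H_y,\nu_y)$ a *configuration*. The last two entries are absent in Model F.

## 3. Main results

The results hold in both models.

### 3.1. A distribution-free statistic and its limit

Define
$$T_B=\max\{\operatorname{spr}(fg):\ f\in\mathcal A_x,\ g\in\mathcal A_y,\ \tau(f)=\tau(g)=0,\ \|f\|_2\le1,\ \|g\|_2\le1\}.$$
Under the null hypothesis the two families of blocks are in uniformly random relative position. The null law of $T_B$ therefore depends only on $(p,q,n,B)$.

**Theorem 3.1.** *Let Assumption b hold.*

*(i) For fixed $B$, $\max(T_B,1)\to1$ under the null hypothesis, and $\max(T_B,1)\to\max(\sqrt{\kappa_B},1)$ under Assumptions a and c.*

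*(ii) There is a sequence $B_n\to\infty$, depending only on the dimensions, with the following property. The test that rejects when $T_{B_n}$ exceeds its upper null $\alpha$-quantile has level $\alpha$ for all covariance matrices, and its power tends to one whenever Assumption a holds and $\kappa>1$.*

### 3.2. The limit of recovery

For $\gamma\ge0$ put
$$e_x(\gamma)=\int_0^1\frac{\theta_x\,dt}{1+\gamma\theta_x},\qquad s_x(\gamma)=\frac1{e_x(\gamma)}-1-\gamma,$$
and consider
$$\gamma_x=\frac{\rho^2s_y(\gamma_y)}{1+(1-\rho^2)s_y(\gamma_y)},\qquad \gamma_y=\frac{\rho^2s_x(\gamma_x)}{1+(1-\rho^2)s_x(\gamma_x)}.\tag{3.1}$$
The function $s_x$ is nondecreasing by the Cauchy–Schwarz inequality. It is concave because $1/e_x$ is a harmonic mean of affine functions. Also $s_x(0)=0$ and $s_x'(0)=\chi_x$.

So the composed map $\gamma_x\mapsto\gamma_x$ in (3.1) is bounded, increasing and strictly concave, with slope $\kappa$ at zero. If $\kappa>1$, it has exactly one positive fixed point, where its slope is less than one, and we take this solution. If $\kappa\le1$ we take $\gamma_x=\gamma_y=0$. Put
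$$m_x=1-e_x(\gamma_x),\qquad P_x=\Theta_x(1-\rho^2+\rho^2\Theta_x)^{-1}.$$
Then $m_x>0$ if and only if $\kappa>1$. Moreover $m_x$ is continuous in $\rho$ and in the profiles, viewed in $L^2$. In particular $m_{x,B}\to m_x$.

**Theorem 3.2.** *Fix a configuration satisfying Assumptions a–c.*

*(i) If $\kappa_B>1$, the largest eigenvalue of $P_xP_y$ tends to $\rho^{-2}$, and its unit eigenvector $\mathbf e$ satisfies $(\mathbf e\cdot\hat x)^2\to m_{x,B}$.*

*(ii) For every sequence of unit vectors $\mathbf e\in\mathbb R^n$ computed from the data, there is a sequence of parameters with this configuration along which $\limsup\mathbb E(\mathbf e\cdot\hat x)^2\le m_x$.*

### 3.3. The limit of detection

Let $\Phi$ be the standard normal distribution function and $z_\alpha$ its upper $\alpha$-quantile. Put
$$\beta(\kappa)=\Phi\Big(\sqrt{-\tfrac12\log(1-\kappa)}-z_\alpha\Big)\quad(\kappa<1),\qquad \beta(\kappa)=1\quad(\kappa\ge1).$$

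**Theorem 3.3.** *Fix a configuration satisfying Assumptions a–c.*

*(i) For every $\varepsilon>0$ there is a level $\alpha$ test whose limiting power is at least $\beta(\kappa)-\varepsilon$ along every sequence of parameters with this configuration.*

*(ii) For every sequence of level $\alpha$ tests, there is a sequence of parameters with this configuration along which the power is at most $\beta(\kappa)+o(1)$.*

**Remark 3.4.** The lower bounds cover all procedures, including those that know the configuration. No invariance is imposed. The parameter sequence must be allowed to depend on the procedure, since a procedure could guess $a$.

## 4. Applications

### 4.1. The Fisher matrix and classical CCA

Let $c_x,c_y<1$. For $B=1$, the matrices $P_x$ and $P_y$ are multiples of the projections on the ranges of $K_x$ and $K_y$, so the estimator of Theorem 3.2 is the first sample canonical variate. We have
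$$\chi_{x,1}=\frac{1-c_x}{c_x},\qquad \kappa_1=\rho^4\,\frac{(1-c_x)(1-c_y)}{c_xc_y},$$
and $\kappa_1=1$ is the transition of [3, 10].

**Theorem 4.1.** *Let Assumption b hold with $c_x,c_y<1$, and fix $\rho\in(0,1)$.*

*(i) Always $\chi_x\ge\chi_{x,1}$, and for each $H_x$ equality holds for at most one $\nu_x$. For every other $\nu_x$, the threshold $\kappa=1$ lies strictly below the classical transition.*

*(ii) Take the worst case over all positive definite covariances and all signal directions. The largest worst-case power of a level $\alpha$ test tends to $\beta(\kappa_1)$. The largest worst-case value of $\mathbb E(\mathbf e\cdot\hat x)^2$ tends to $m_{x,1}$, and the first sample canonical variate attains it.*

For $\kappa_1>1$, solving (3.1) gives the angle found in [6]:
$$1-m_{x,1}=\frac{(1-\rho^2)\chi_{x,1}(1+\rho^2\chi_{y,1})}{(\rho^2\chi_{x,1}\chi_{y,1}-1)(1+\rho^2\chi_{x,1})}.$$
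Part (ii) does not follow from the Hunt–Stein theorem, because the general linear group is not amenable. In our least favorable case $\Sigma_x^{-1}$ is the identity plus a matrix of rank one, as in the priors of Kiefer and Schwartz [16].

### 4.2. Estimators of the population spike

Let $c_x,c_y<1$. Let $(\hat f,\hat g)$ attain $T_B$, and let $\hat f_0,\hat g_0$ be their values on the kernels of $K_x,K_y$. Put
$$\hat\rho^2=T_B|\hat f_0\hat g_0|,\qquad \hat\Theta_x=(I-\hat f/\hat f_0)_+,\qquad \hat\Theta_y=(I-\hat g/\hat g_0)_+ .$$

**Theorem 4.2.** *Under Assumptions a–c, if $\kappa_B>1$, then $\hat\rho^2\to\rho^2$, and Theorem 3.2(i) remains true with $(\hat\rho,\hat\Theta_x,\hat\Theta_y)$ in place of $(\rho,\Theta_x,\Theta_y)$. In Model F, $n\hat\rho^2/(q(1-\hat\rho^2))$ is consistent for $\ell$.*

So the spike can be estimated, and the optimal accuracy approached, in a range where $\mathbf F$ has no outlier.

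### 4.3. Examples

Let $H=\delta_1$ and $\nu=\delta_\sigma$. On the continuous part of $\mu^0$ we have $|\omega|^2=\lambda$ and $2\operatorname{Re}\omega=\lambda+1-c$. If $(\sigma-1)^2<c$, then (2.2) gives
$$\frac{d\mu^1}{d\mu^0}=\frac{\lambda}{(1-\sigma)\lambda+\sigma(\sigma-1+c)},\qquad \chi=\frac{\sigma^2}{c-(\sigma-1)^2}.\tag{4.1}$$
Otherwise $\chi=\infty$. The value of $\chi$ follows by evaluating the Cauchy transform of $\mu^1$ at $\psi(\sigma)$, where $\omega=1+c/(\sigma-1)$. The profile is flat on $(0,c)$ when $\sigma=1-c$.

In Model F with $\Sigma=I$ we have $\sigma=1+c_y\ell$, and $\kappa>1$ becomes $\ell>\sqrt{c_x/c_y}$. This is the transition of $X_1X_1^T/q$, a statistic that presupposes a known $\Sigma$. Our test reaches it while remaining valid for every $\Sigma$. For the dimensions $(p,q,n-q)=(200,2000,1000)$ used in [27], the rank-one transition of $\mathbf F$ is at $\ell\approx0.911$, and the threshold $\kappa=1$ is at $\ell\approx0.316$.

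Next let $H$ be arbitrary and let the direction of $a$ be uniform, so that $d\nu\propto t\,dH$. The imaginary part of $\psi(\omega)/\omega=\lambda/\omega$ shows that $d\mu^1/d\mu^0\propto\lambda$, and hence
$$\chi=\frac{\int t^2dH}{c\,(\int t\,dH)^2}.$$
As $B\to\infty$, $P_x$ becomes a ridge filter with parameter $c_x\rho^{-2}(1-\rho^2)\int t\,dH_x$.

## 5. Conclusion and discussion

The phase transition of the noncentral Fisher matrix is the limit of detection in the worst case. For a given covariance structure the limit is $\rho^4\chi_x\chi_y=1$, and it can be reached without knowing that structure.

*Higher rank and general distributions.* We have treated real Gaussian data and a signal of rank one. With several spikes the profile becomes matrix-valued, and with a bulk in the noncentrality matrix, as in [27], the null law is no longer free of parameters. These cases and non-Gaussian data remain open.

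## 6. Appendix

In Model F we apply one Haar rotation of $\mathbb R^n$ to the rows of $X$ and to $x,y,K_y$. This does not affect our procedures.

In both models the law of $(K_x,K_y,x,y)$ is then rotation invariant. Given $(x,y)$, the matrices $K_x$ and $K_y$ are independent. The conditional law of $K_x$ depends only on $x$ and $(\Sigma_x,a)$, and is invariant under rotations fixing $x$.

Let $\mathbb P_0$ be the law with $\rho=0$ and the same $\Sigma_x,\Sigma_y,a,b$. Then
$$\frac{d\mathbb P}{d\mathbb P_0}=\Psi(x,y)=(1-\rho^2)^{-n/2}\exp\Big\{-\frac{\rho^2|x|^2-2\rho\,x\cdot y+\rho^2|y|^2}{2(1-\rho^2)}\Big\}.\tag{6.1}$$

We use four known results.

* **(R1)** Take two resolutions of the identity into boundedly many projections, with ranks proportional to $n$, and conjugate one by a Haar orthogonal matrix. Normalized traces and operator norms of polynomials in these projections converge to those of two free families [9].
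* **(R2)** For free centered self-adjoint $f,g$, $\|(fg)^k\|\le(4k+1)\|f\|\|g\|(\|f\|_2\|g\|_2)^{k-1}$. This is the Khintchine inequality of [22] for a single word.
* **(R3)** In the setting of (R1), let $f,g$ be centered combinations of the two families, with convergent coefficients. Then $\operatorname{tr}(fg)^k-\mathbb E\operatorname{tr}(fg)^k$, $k\ge1$, converge to independent centered Gaussians with variances $2k\lim(\|f\|_2\|g\|_2)^{2k}$. This is real second-order freeness [21].
* **(R4)** Haar measure on $SO(k)$ satisfies a logarithmic Sobolev inequality with constant $C/k$ in the Hilbert–Schmidt metric, and Lipschitz functions concentrate accordingly [20].

### 6.1. Proof of Lemma 2.1

For $\operatorname{Im}z>0$, the solution of $\psi(\omega)=z$ in [24] satisfies (2.1), because
$$\operatorname{Im}\psi(\omega)=\operatorname{Im}\omega\,\Big(1-c\int\frac{t^2\,dH}{|\omega-t|^2}\Big).$$
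Two distinct solutions of (2.1) would satisfy $c\int t^2(\omega_1-t)^{-1}(\omega_2-t)^{-1}dH=1$. Equality in the Cauchy–Schwarz inequality then forces $\omega_1=\bar\omega_2$, and so $\omega_1=\omega_2$.

Solutions are bounded when $z$ is bounded. If $(H_k,z_k)\to(H,z)$, every limit of the corresponding solutions solves (2.1), by Fatou's lemma and the $L^2$ bound in (2.1). So $\omega$ exists for real $z$ and is jointly continuous in $(H,z)$. Since $\psi(0)=0$, the function $1/\omega$ is locally bounded off zero, and $\mu^0$ has no atom there.

*(i)* Let $h$ be bounded and Lipschitz, and let $h_B$ be the block average of $h(K)$. The oscillation of $h(K)$ exceeds $\varepsilon$ on at most $C/\varepsilon$ blocks. By the Cauchy–Schwarz inequality these blocks carry at most $C((1+\hat\chi_B)/\varepsilon B)^{1/2}$ of the mass of $\hat x$. On the event $\hat\chi_B\le\chi'$ we therefore have
$$|\langle h(K)\rangle_x-\tau(h(K))|\le\sqrt{\chi'}\,\|h(K)-\tau(h(K))\|_2+\varepsilon+C(\varepsilon B)^{-1/2}.$$
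Since $\chi'<\chi$, we can choose $h$ with $(\int h\,d\mu^1-\int h\,d\mu^0)^2>\chi'\operatorname{Var}_{\mu^0}h$. The event then has vanishing probability for large $B$.

*(ii)* By Fatou's lemma and Assumption c, solutions of (2.1) stay at positive distance from $\operatorname{supp}\nu$. The ratio of the imaginary parts of the two Cauchy transforms is $\int|\omega|^2|\omega-\sigma|^{-2}d\nu$, which is thus bounded and continuous up to the real line. This gives (2.2).

In particular $\mu^1\le C\mu^0$. The measure $\mu^1$ has no atoms, since $\omega(0)=0$ when $c<1$. Hence the mass of $\hat x$ on the first $\lfloor tn\rfloor$ eigenvectors tends to $\int_0^t\theta$, which is the last claim.

*(iii)* Discretize $\nu$ within its support to get $\nu^k$. Discretize $H$ and mix it with $\nu^k$, with weight $1/k$, to get $H^k$. The distance in (ii) is bounded below uniformly for large $k$, again by Fatou's lemma. The profiles are thus uniformly bounded. They converge almost everywhere by the continuity of $\omega$ and the convergence of quantiles. ∎

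### 6.2. Proof of Theorem 3.1

**Lemma 6.1.** *Fix $B$, $C$ and $\varepsilon>0$, and allow $\rho=0$. Let $f\in\mathcal A_x$ and $g\in\mathcal A_y$ have deterministic coefficients, norms at most $C$, and normalized traces $o(1)$. Put $\lambda=\rho^2\langle f\rangle_x\langle g\rangle_y$. There is a matrix $\tilde g$ such that $(f,\tilde g)$ has the null law and $g-\tilde g$ has rank at most four. With probability tending to one, the following hold uniformly in $f,g$ and in bounded $z$ with $|z|\ge\|f\|_2\|g\|_2+\varepsilon$.*

*(i) $\|(z-f\tilde g)^{-1}\|\le1/c$ and $\det(z-fg)/\det(z-f\tilde g)=1-\lambda/z+o(1)$.*

*(ii) The second smallest singular value of $z-fg$ is at least $c$, and the smallest is at least $c|z-\lambda|-o(1)$.*

*(iii) Let $fgh=zh$ for a real unit vector $h$, and put $h'=gh$ and $\xi=\hat x\cdot h'$. Then $\hat y\cdot h=\rho\,\hat x\cdot h+o(1)$, and for bounded $\phi\in\mathcal A_x$,*
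$$\hat x^T\phi h'=\xi\langle\phi\rangle_x+o(1),\qquad h'^T\phi h'=\xi^2\langle\phi\rangle_x+(|h'|^2-\xi^2)\tau(\phi)+o(1).$$

*The constant $c>0$ does not depend on $B$. The same statements hold with $x$ and $y$ exchanged.*

By (i) and Rouché's theorem,
$$\max(T_B,1)=\max\big(\rho^2(\hat\chi_{x,B}\hat\chi_{y,B})^{1/2},1\big)+o(1).\tag{6.2}$$
Together with Lemma 2.1(ii), this proves part (i) of the theorem.

For part (ii), let $B_n\to\infty$ through powers of two, so slowly that $T_{B_n}\le1+o(1)$ under the null hypothesis. The blocks are nested, so $T_{B_n}\ge T_B$ eventually for each fixed power of two $B$. If $\kappa>1$, then (6.2) and Lemma 2.1(i) show that for large $B$ the statistic $T_B$ exceeds a constant greater than one with probability tending to one. ∎

#### 6.2.1. Proof of Lemma 6.1

*Coupling.* Draw $(|x|,|y|,\hat x\cdot\hat y)$ from its law, and note that $\hat x\cdot\hat y\to\rho$. Given the lengths, draw $(K_x,x)$ and an independent copy of $(K_y,y)$. Let $\tilde y$ be the unit variate of this copy, and let $\tilde g\in\tilde{\mathcal A}_y$ correspond to $g$.

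Let $R$ be the rotation in the plane of $\hat x$ and $\tilde y$ that gives $\hat x\cdot R\tilde y$ the prescribed value. Then $\hat y=R\tilde y$ and $g=R\tilde gR^T$ have the correct joint law with $(K_x,x)$.

For fixed products of bounded elements of the two algebras we have two rules:

* (a) $\hat x^TW\tilde y\to0$ for every product $W$.
* (b) $\hat x^T\phi W\phi'\hat x\to0$ if $\phi,\phi'\in\mathcal A_x$ and $W$ is an alternating product of centered elements that begins and ends in $\tilde{\mathcal A}_y$. The same holds with the two sides exchanged.

Indeed, these quantities are Lipschitz in the relative Haar rotation $O$, so they concentrate by (R4). The mean in (a) vanishes by the symmetry $O\to-O$. In (b), the mean of $W$ commutes with rotations inside the blocks of $K_x$. It is therefore $\sum_b\Pi_b\,\mathbb E\tau(\Pi_bW)/\tau(\Pi_b)$, which tends to zero by freeness.

*Part (i).* Apply (R1) and (R2) with one large $k$ and a finite net of coefficients. This shows that $(z-f\tilde g)^{-1}=\sum_kz^{-k-1}(f\tilde g)^k$ converges geometrically, at a rate that depends only on $C$ and $\varepsilon$.

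Let $V=(\hat x,\tilde y,\tilde g\hat x,\tilde g\tilde y)$. Expanding $R\tilde gR^T$ around $R=I$ gives $g-\tilde g=V\Gamma V^T$, with $\Gamma$ a bounded $4\times4$ matrix. In the basis $(\hat x,\tilde y)$ the compression of $\tilde g$ is $\operatorname{diag}(0,\langle g\rangle_y)+o(1)$, so $\Gamma_{11}=\rho^2\langle g\rangle_y+o(1)$.

Apply (a) and (b) to each term of the series. Only $\hat x^Tf\hat x$ survives:
$$V^T(z-f\tilde g)^{-1}fV=z^{-1}\langle f\rangle_x\operatorname{diag}(1,0,0,0)+o(1).\tag{6.3}$$
The ratio of determinants is $\det(I_4-V^T(z-f\tilde g)^{-1}fV\Gamma)$, which proves (i).

*Part (ii).* If $(z-fg)h=r$, then
$$h=(z-f\tilde g)^{-1}(r+fV\Gamma V^Th).\tag{6.4}$$
By (6.3), the last three entries of $V^Th$, and also $(z-\lambda)\,\hat x\cdot h$, are $O(|r|)+o(|h|)$. Substituting in (6.4) gives $|h|\le C(|r|+|\hat x\cdot h|)$. This proves both bounds, the first by restricting $h$ to $\hat x^\perp$.

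*Part (iii).* Take $r=0$. Then $\tilde y\cdot h\to0$, and $\hat y=\rho\hat x+\sqrt{1-\rho^2}\,\tilde y+o(1)$ gives the first claim.

By (6.4), $h'=\tilde gh+V\Gamma V^Th$ is a multiple of $\hat x$ plus a geometrically convergent combination $h''$ of the vectors $\tilde y$, $W\hat x$ and $W\tilde y$. Here $W$ runs over alternating centered products that begin with $\tilde g$. Rules (a) and (b) give $\hat x^T\phi h''\to0$ and $h''^T(\phi-\tau(\phi))h''\to0$, which are the remaining claims. ∎

### 6.3. Proof of Theorem 3.2

#### 6.3.1. The spectrum of $P_xP_y$

Fix $B$ with $\kappa_B\ne1$. In this subsection $\gamma,e,s,m$ refer to the profiles $\theta_B$, with $e,s$ evaluated at the solution of (3.1). Matrices of size $2\times2$ act blockwise on $\mathbb R^{2n}$. Put
$$J=\frac1{1-\rho^2}\begin{pmatrix}\rho^2&-\rho\\-\rho&\rho^2\end{pmatrix},\qquad N=\begin{pmatrix}\gamma_x&0\\0&\gamma_y\end{pmatrix}-J,$$
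$$E=\Big(\frac{\Theta_x}{1+\gamma_x\Theta_x}\oplus\frac{\Theta_y}{1+\gamma_y\Theta_y}\Big)^{1/2},\qquad A=I-ENE.$$

**Lemma 6.2.** *With probability tending to one the following hold, with $c>0$ independent of $B$ as long as $\kappa_B$ stays away from $1$.*

*(i) If $\kappa_B<1$, then $A\ge c$.*

*(ii) If $\kappa_B>1$, the smallest eigenvalue of $A$ is $o(1)$ and the others are at least $c$. If $w_0$ is its unit eigenvector, then a multiple $v=(v_x,v_y)$ of $Ew_0$ satisfies $|v_x|^2\to m_x$ and $\hat x\cdot v_x\to m_x$, and likewise for $y$.*

*(iii) Let $A^+$ be the inverse of $A$, taken on $w_0^\perp$ in case (ii). The diagonal blocks of $EA^+E$ have normalized traces $e_x+o(1)$ and $e_y+o(1)$.*

*Proof.* Put $u_x=1+(1-\rho^2)s_x$ and
$$f=\frac\rho{u_x}\Big(\frac{\Theta_x}{e_x(1+\gamma_x\Theta_x)}-1\Big),$$
and define $g$ in the same way from $y$. Equations (3.1) give $e_x=(1-\rho^2)u_y/(u_xu_y-\rho^2)$. With $k=e_xu_x/\rho=e_yu_y/\rho$, inverting $N$ gives
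$$N^{-1}=\begin{pmatrix}e_x&k\\k&e_y\end{pmatrix},\qquad N^{-1}-E^2=k\begin{pmatrix}-f&I\\I&-g\end{pmatrix}.\tag{6.5}$$
Up to $o(1)$ we have $\tau(f)=0$ and
$$\tau(f^2)=\frac{\rho^2s_x'}{u_x^2},\qquad \tau(\Theta_xf)=\frac{\rho s_x}{u_x\gamma_x},\qquad \gamma_x\tau\big((1+\gamma_x\Theta_x)f^2\big)=\gamma_y(1+\gamma_y).\tag{6.6}$$
The last identity uses $(1+\gamma_x\Theta_x)f=(\rho/u_x)((1+s_x)\Theta_x-1)$. At $\gamma_x=0$, the ratio $s_x/\gamma_x$ is read as $\chi_{x,B}$.

Thus $\|f\|_2^2\|g\|_2^2$ tends to the slope of the composed map in (3.1) at its fixed point, which is less than one. The number $\lambda$ of Lemma 6.1 tends to $\min(\kappa_B,1)$.

*Eigenvalues.* Replace $(f,g)$ by $(tf,tg)$ in (6.5), for $0\le t\le1$. This defines nonnegative matrices $E_t$ and symmetric matrices $A_t=I-E_tNE_t$. The matrix $A_0$ is positive definite, since
$$\operatorname{diag}(1/e_x,1/e_y)-N=\frac1{1-\rho^2}\begin{pmatrix}u_x&-\rho\\-\rho&u_y\end{pmatrix}.$$
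By (6.5), $A_t$ is singular only if $1-t^2fg$ is. Lemma 6.1(i) gives $\operatorname{spr}(fg)\le1+o(1)$, so $A\ge-o(1)$.

If $Aw$ is small for a unit vector $w$, then $h=NEw$ has norm bounded below and $(N^{-1}-E^2)h=EAw$ is small. The last matrix in (6.5) is equivalent to $I\oplus(1-fg)$ under bounded row and column operations. Lemma 6.1(ii) at $z=1$ now gives (i), and the bound on the second eigenvalue in (ii).

*The eigenvector.* Let $\kappa_B>1$. The outlier of $fg$ is simple, hence real. Let $h_y$ be its eigenvector and $h_x=gh_y$, so that $fh_x=(1+o(1))h_y$. Put $\xi_x=\hat x\cdot h_x$ and $\varsigma_x=|h_x|^2-\xi_x^2$. Up to $o(1)$, Lemma 6.1(iii) gives
$$\xi_y=\rho\,\tau(\Theta_xf)\xi_x=\frac{\gamma_y}{\gamma_x}\xi_x,\qquad \xi_y^2+\varsigma_y=\xi_x^2\tau(\Theta_xf^2)+\varsigma_x\tau(f^2),$$
together with the symmetric equations.

Since $\tau(f^2)\tau(g^2)$ stays below one, these equations determine $\varsigma_x,\varsigma_y$ from $\xi_x$. In particular $\xi_x$ is bounded away from zero. Scale so that $\xi_x=\gamma_x$. By (6.6) the solution is $\varsigma_x=\gamma_x$ and $\xi_y=\varsigma_y=\gamma_y$.

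By (6.5), $w=E(h_x,h_y)$ satisfies $Aw=o(1)$. For $v=Ew$, Lemma 6.1(iii) gives
$$\hat x\cdot v_x\to\int\frac{\gamma_x\theta_{x,B}^2}{1+\gamma_x\theta_{x,B}}=m_x,\qquad |v_x|^2\to\int\frac{\theta_{x,B}^2(\gamma_x^2\theta_{x,B}+\gamma_x)}{(1+\gamma_x\theta_{x,B})^2}=m_x .$$
By the spectral gap, $w$ is within $o(1)$ of a multiple of $w_0$. This proves (ii).

*Traces.* Replacing $g$ by $\tilde g$ is a change of bounded rank, after which $A$ has a bounded inverse. It does not affect the limits in (iii). Now
$$EA^{-1}E=-N^{-1}+N^{-1}(N^{-1}-E^2)^{-1}N^{-1}.$$
By (6.5), the Neumann series and freeness, the blockwise normalized trace of $(N^{-1}-E^2)^{-1}$ tends to $k^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The upper left block of $EA^{-1}E$ thus has limiting normalized trace $-e_x+2e_x=e_x$, and likewise for $y$. ∎

The matrix $A$ is congruent to
$$\begin{pmatrix}I&-\rho P_x^{1/2}P_y^{1/2}\\-\rho P_y^{1/2}P_x^{1/2}&I\end{pmatrix}$$
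by a block diagonal matrix that is bounded with bounded inverse. In the new coordinates $w'$ we have $v\propto(P_x\oplus P_y)^{1/2}w'$.

By Lemma 6.2(ii), the top singular value of $P_x^{1/2}P_y^{1/2}$ therefore tends to $1/\rho$ and is separated from the others. The top eigenvector of $P_xP_y$ is $\pm v_x/|v_x|+o(1)$. This proves Theorem 3.2(i).

#### 6.3.2. Reduction of the lower bounds

By Lemma 2.1(iii) and the continuity of $m_x$ and $\beta$, it suffices to prove the two lower bounds when $H$ has finite support, $\operatorname{supp}\nu\subset\operatorname{supp}H$, and $\kappa\ne1$. The last condition is arranged by perturbing $\rho$. The general case follows by letting the index of the approximation grow slowly with $n$.

Take $\rho$ fixed, and take $\Sigma_x$ whose eigenvalues are the atoms of $H_x$, with multiplicities proportional to $p$. Replace $(\Sigma_x,a)$ by $(O\Sigma_xO^T,Oa)$ with $O$ Haar distributed. Do the same independently for $y$ in Model C, and take $v$ uniform in Model F. It suffices to bound the average performance under this prior.

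Put $\mathcal D=(K_x,K_y)$. Under the prior, the law of the data given $(\mathcal D,x,y)$ depends only on $\mathcal D$, and it is the same under $\mathbb P$ and $\mathbb P_0$. So every procedure is a randomized function of $\mathcal D$.

**Lemma 6.3.** *In this setting there are events $\mathcal G_x$, concerning the $x$ side only, with $\mathbb P_0(\mathcal G_x)\to1$ and the following property. For every $\eta>0$, all large $B$, and then all large $n$, every function $h\ge0$ satisfies*
$$\mathbb E_0[h(x);\mathcal G_x\mid K_x]\le e^{\eta n}\,\mathbb E_z\,h^\eta(\Theta_x^{1/2}z),\qquad h^\eta(v)=\sup_{|v'-v|<\eta\sqrt n}h(v'),$$
*where $z$ is standard Gaussian in $\mathbb R^n$. The same holds for $y$.*

We prove the lemma in Section 6.3.4.

By the local limit theorem, $(|x|-\sqrt n,|y|-\sqrt n)$ tends in total variation to a nondegenerate Gaussian law under both $\mathbb P$ and $\mathbb P_0$. In Model F we omit the second coordinate. So the two laws of the lengths are contiguous. Given the lengths, each side has the same law under $\mathbb P$ and $\mathbb P_0$. Hence $\mathbb P(\mathcal G_x\cap\mathcal G_y)\to1$.

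Let $\mathsf w(|x|,|y|)$ be the likelihood ratio of the lengths, which is the angular average of $\Psi$. It is tight under $\mathbb P$. On lengths of order $\sqrt n$, $\log\mathsf w$ is $C\sqrt n$-Lipschitz. Since $\mathbb E_0\mathsf w=1$, it follows that
$$\mathsf w\le e^{C\eta n}\quad\text{on}\quad\mathcal S=\{\,||x|^2-n|\le\eta n,\ ||y|^2-n|\le\eta n\,\}.\tag{6.7}$$

#### 6.3.3. Proof of part (ii)

We show that for every estimator and every $\varepsilon>0$,
$$\mathbb P\big((\mathbf e\cdot\hat x)^2\ge m_x+\varepsilon\big)\to0.\tag{6.8}$$
The constants below do not depend on $\eta$ or $B$.

For $\mathcal U\subset\mathbb R^{2n}$, let $Z(\mathcal U)$ be the integral of $\Psi1_{\mathcal U}$ against $N(0,\Theta_x\oplus\Theta_y)$. Let $\mathcal B$ be the $2\eta\sqrt n$-neighborhood of the part of $\mathcal S$ where $(\mathbf e\cdot\hat x)^2\ge m_x+\varepsilon$. Let $\mathcal E$ be the event that those conclusions of Lemma 6.2 that involve only $\mathcal D$ hold. By (6.1) and Lemma 6.3, the probability in (6.8) is at most
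$$o(1)+e^{2\eta n}\,\mathbb E_0[Z(\mathcal B);\mathcal E].\tag{6.9}$$

Up to a constant factor, $Z$ is the image of $\exp(-w^TAw/2)\,dw$ under $w\mapsto Ew$. Let $\zeta=(\zeta_x,\zeta_y)\sim N(0,EA^+E)$. On $\mathcal E$ its covariance has norm at most $C$. By Gaussian concentration and Lemma 6.2(iii), for each $\delta>0$,
$$\big||\zeta_x|^2-ne_x\big|\le\delta n,\qquad|\mathbf e\cdot\zeta_x|\le\delta\sqrt n,\qquad|v_x\cdot\zeta_x|\le\delta\sqrt n,\tag{6.10}$$
except with probability $e^{-c(\delta)n}$. The same holds on the $y$ side. When $\kappa<1$ we set $v=0$.

If $\kappa<1$, then $Z$ is proportional to the law of $\zeta$, and $e_x=e_y=1$. So $Z(\mathcal B)\le e^{-cn}Z(\mathcal S)$ with $c=c(\varepsilon)$.

If $\kappa>1$, then on $|Ew|\le C\sqrt n$ the coordinate $w_0\cdot w$ is $O(\sqrt n)$, because $w_0=(1+o(1))ENEw_0$. On this set, $Z$ agrees up to a constant and factors $e^{o(n)}$ with the law of $tv+\zeta$, where $t$ carries Lebesgue measure on an interval $|t|\le C\sqrt n$.

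Under (6.10), the constraint $|tv_x+\zeta_x|^2=n+O(\eta n)$ forces $t^2|v_x|^2\le n(m_{x,B}+C\delta+C\eta)$. For small $\delta,\eta$ and large $B$ this excludes $\mathcal B$. On the other hand, if $|t-\sqrt n|\le1$, then $tv+\zeta\in\mathcal S$ with probability tending to one, since $m_{x,B}+e_x=m_{y,B}+e_y=1$. So again $Z(\mathcal B)\le e^{-cn}Z(\mathcal S)$.

Under $\mathbb P_0$, vectors drawn from $N(0,\Theta_x)$ and $N(0,\Theta_y)$ have independent uniform directions given their lengths. So (6.7) gives $\mathbb E_0Z(\mathcal S)\le e^{C\eta n}$. For small $\eta$, (6.9) tends to zero. ∎

#### 6.3.4. Proof of Lemma 6.3

For $y$ in Model F the claim is immediate, since $y$ is uniform on a sphere in the range of $K_y$. We treat $x$, work under $\mathbb P_0$, and omit the index.

Let $\sigma_1,\dots,\sigma_m$ be the atoms of $H$. The law of $(K,x)$ does not depend on $O$. So we may take $\Sigma=\Sigma_0\oplus\Sigma'$ diagonal, with $\Sigma_0=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$ and $a$ supported on the first $m$ coordinates. Let $\Pi$ project on these coordinates.

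Write $S=XX^T/n=U\Lambda U^T$ and $X=\sqrt n\,U\Lambda^{1/2}V^T$. Here $\Lambda^{1/2}$ is padded or cut to size $p\times n$, and signs and null vectors are chosen uniformly. Given $(\Lambda,V)$, the matrix $U$ has density proportional to
$$\exp\{-\tfrac n2\operatorname{tr}(\Sigma^{-1}U\Lambda U^T)\}\tag{6.11}$$
on $O(p)$. We work on the event $\|\Lambda\|\le C$, whose probability tends to one.

Let $\Upsilon$ consist of the first $m$ rows of $U$, and let $\Upsilon_b$ be its columns in block $b\ge1$. Let $\mathsf p$ be the conditional density of $\Upsilon$. Let $\bar{\mathsf p}$ be its average under right multiplication by $\prod_{b\ge1}SO(n_b)$.

**Step 1: approximate invariance.** We claim that
$$\lim_{B\to\infty}\limsup_{n\to\infty}\frac1n\,\mathbb E_0\log(\mathsf p/\bar{\mathsf p})=0.\tag{6.12}$$

Put $M=\mathbb E_0[U^T\Sigma^{-1}U\mid\Upsilon,\Lambda]$. By (6.11), the derivative of $\log\mathsf p$ along $\Upsilon e^{tL}$, for antisymmetric $L$, is $-\frac n2\operatorname{tr}(M[L,\Lambda])$. Apply (R4) on each orbit and tensorize over the blocks. This gives
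$$\frac1n\,\mathbb E_0\log(\mathsf p/\bar{\mathsf p})\le CB\sum_{b\ge1}\mathbb E_0\big\|[M,\Lambda]_{bb}\big\|_{HS}^2,\tag{6.13}$$
where $bb$ denotes the diagonal block.

Let $S'$ be $S$ without its first $m$ rows and columns, and let $\lambda_j'$ be its eigenvalues. They are determined by $(\Upsilon,\Lambda)$. Given $(\Upsilon,\Lambda)$, the eigenvectors of $S'$ have the density (6.11) for $(\Sigma',\lambda')$. Averaging over their signs shows that
$$M=U^T\big(\Sigma_0^{-1}\oplus\varphi(S')\big)U,$$
where $-\frac n2\varphi(\lambda_j')$ is the derivative in $\lambda_j'$ of the logarithm of the normalizing integral.

That logarithm is symmetric and convex in $\lambda'$, so its partial derivatives are ordered like the $\lambda_j'$. Hence **$\varphi$ is monotone**. Its values lie between the extreme eigenvalues of $\Sigma^{-1}$, and it depends only on $\lambda'$.

Fix $\varepsilon>0$. Extend $\varphi$ monotonically, average it over short intervals, and approximate the resulting Lipschitz function by a polynomial $\pi$. The function $\varphi$ has bounded variation and $\lambda\,d\mu^0(\lambda)$ has no atoms. So we can arrange that
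$$\tfrac1n\operatorname{tr}\big[(\varphi-\pi)^2(S')\,S'\big]\le\varepsilon+o(1),\tag{6.14}$$
with the degree and the coefficients of $\pi$ bounded in terms of $\varepsilon$.

The law of $U$ is invariant under left rotations inside the eigenspaces of $\Sigma$, which have dimension at least $cp$. Each row of $\Upsilon$ is thus uniform on the unit sphere of a random subspace of dimension at least $cp$. So for large $n$, every fixed moment of $B\max_b\|\Upsilon_b\|_{HS}^2$ is bounded, uniformly in $B$.

Split $M=M_1+M_2$ according to $\varphi=\pi+(\varphi-\pi)$. Since $0\oplus S'=(I-\Pi)S(I-\Pi)$, the difference $M_1-\pi(\Lambda)$ is a sum of boundedly many terms $\Lambda^i\Upsilon^T\Gamma\Upsilon\Lambda^j$, with bounded $m\times m$ matrices $\Gamma$. Let $\delta_b$ be the oscillation of $\Lambda$ on block $b$. Then
$$\|[M_1,\Lambda]_{bb}\|_{HS}\le C_\varepsilon\,\delta_b\|\Upsilon_b\|_{HS}^2 .$$
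As $\sum_b\delta_b\le C$, the contribution of $M_1$ to (6.13) is at most $C_\varepsilon/B$.

For $M_2$, put $D=0\oplus(\varphi-\pi)(S')$. Then $[D,S]=DS\Pi-\Pi SD$, so
$$\sum_b\|[M_2,\Lambda]_{bb}\|_{HS}^2\le4\|DS\Pi\|_{HS}^2\max_b\|\Upsilon_b\|_{HS}^2.$$
The first $m$ rows of $X$ are Gaussian and independent of the others. Given the others, $\|DS\Pi\|_{HS}^2$ is a nonnegative Gaussian quadratic form whose mean is at most $C$ times the left side of (6.14). By the Cauchy–Schwarz inequality, $M_2$ contributes at most $C\varepsilon+o(1)$ to (6.13).

Letting $n\to\infty$, then $B\to\infty$, then $\varepsilon\to0$ proves (6.12).

**Step 2: comparison with a Gaussian.** Use Step 1 with a number of blocks $B'=B'_n$ that tends to infinity slowly. Since $\mathbb E_0\log_+(\mathsf p/\bar{\mathsf p})\le\mathbb E_0\log(\mathsf p/\bar{\mathsf p})+1$, we have $\mathsf p\le e^{o(n)}\bar{\mathsf p}$ with probability tending to one.

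The vector $x=\sqrt n\,V(\Lambda^{1/2})^TU^Ta$ depends on $U$ only through $\Upsilon$. Let $\bar x$ be obtained by replacing $\Lambda$ by its minimum on each block. Then $|x-\bar x|^2=O(n/B')$.

Let $\mathcal G_x$ be the event on which these bounds hold, $\|\Lambda\|\le C$, and
$$\sum_b\big(|\Pi_b\bar x|-(n_b\theta_{B',b})^{1/2}\big)^2=o(n),$$
with suitable deterministic rates. Here $\theta_{B',b}$ is the value of $\theta_{B'}$ on block $b$. By Lemma 2.1(ii), $\mathbb P_0(\mathcal G_x)\to1$.

Under $\bar{\mathsf p}$, the directions of the vectors $\Pi_b\bar x$ are uniform, independent, and independent of their lengths. Represent them as $\Pi_bz/|\Pi_bz|$. The event that all $|\Pi_bz|^2/n_b$ equal $1+o(1)$ is independent of the directions and has probability at least $1/2$. On this event and $\mathcal G_x$,
$$n^{-1/2}|x-\Theta^{1/2}z|\le\big\|\theta^{1/2}-\theta_B^{1/2}\big\|_{L^2}+o(1).$$
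Here we take $B'$ to be a factorial, so that its blocks eventually refine those of any fixed $B$. The right side is less than $\eta$ for large $B$, which proves the lemma. ∎

### 6.4. Proof of Theorem 3.3

Take $f=\Theta_x-\tau(\Theta_x)$ and $g=\Theta_y-\tau(\Theta_y)$, and put
$$\mathcal T=\sum_{k\le k_0}\frac{\rho^{2k}}{2k}\big[\operatorname{tr}(fg)^k-\mathbb E_0\operatorname{tr}(fg)^k\big],\qquad \mathsf v=\sum_{k\le k_0}\frac{\kappa_B^k}{2k}.$$
The null law of $\mathcal T$ does not depend on the covariances, and it tends to $N(0,\mathsf v)$ by (R3). Expanding the logarithm of the determinant ratio in Lemma 6.1(i) at infinity gives
$$\operatorname{tr}(fg)^k-\operatorname{tr}(f\tilde g)^k\to(\rho^2\chi_{x,B}\chi_{y,B})^k .$$
So $\mathcal T$ tends to $N(\mathsf v,\mathsf v)$ under the alternative, and the test based on it has limiting power $\Phi(\sqrt{\mathsf v}-z_\alpha)$. Taking $B$ and $k_0$ large proves (i).

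For (ii), let $\kappa<1$ and work in the setting of Section 6.3.2. Let $L=\mathbb E_0[\Psi\mid\mathcal D]$ be the likelihood ratio of the data.

**Lemma 6.4.** *For every $\varepsilon>0$ there are functions $0\le\tilde L\le L$ of $\mathcal D$ with $\limsup\mathbb E_0(L-\tilde L)\le\varepsilon$ and $\limsup\mathbb E_0\tilde L^2\le(1-\kappa)^{-1/2}$.*

Put $\mathcal L=\min(e^{\mathcal T-\mathsf v/2},M)$. For large $B,k_0,M$, the limits of both $\mathbb E\mathcal L$ and $\mathbb E_0\mathcal L^2$ are arbitrarily close to $(1-\kappa)^{-1/2}$. Moreover
$$\mathbb E_0(\tilde L-\mathcal L)^2\le\mathbb E_0\tilde L^2-2\mathbb E\mathcal L+\mathbb E_0\mathcal L^2+2M\varepsilon+o(1).$$
Choosing $\varepsilon$ last makes $\limsup\mathbb E_0|L-\mathcal L|$ arbitrarily small. The Neyman–Pearson lemma then bounds the average power of every level $\alpha$ test by $\beta(\kappa)+o(1)$. ∎

#### 6.4.1. Proof of Lemma 6.4

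We first record two consequences of the large multiplicities. Write $x_j$ for the coordinates of $x$ in an eigenbasis of $K_x$, and $X=\Sigma_x^{1/2}Z$.

First, a uniform rotation of $a$ inside the eigenspaces of $\Sigma_x$ does not change the law of $(K_x,x)$. After it, $x_j$ is sub-Gaussian given $Z$, with variance parameter $C\|Z\|^2/p$. Hence $\mathbb E_0x_j^8\le C$.

Second, using different rows of $Z$ in each eigenspace gives at least $cn$ independent copies of $(x,y)$, each with the same joint law with $\mathcal D$. Averaging over them shows that, for bounded $h$,
$$\operatorname{Var}_0\mathbb E_0[h(x,y)\mid\mathcal D]\le C\|h\|_\infty^2/n.\tag{6.15}$$
Both properties are clear for $y$ in Model F.

*Truncation.* Let $\delta_n\to0$ slowly. Let $\mathcal G$ be the part of $\mathcal G_x\cap\mathcal G_y$ on which

* both lengths are $(1+O(\delta_n))\sqrt n$, and $|\hat x\cdot\hat y-\rho|\le\delta_n$;
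* $\mathsf w$, $n^{-1}\sum_jx_j^8$ and $n^{-1}\sum_jy_j^8$ are at most $M_0$.

For large $M_0$, $\liminf\mathbb P(\mathcal G)\ge1-\varepsilon/2$.

Draw $(x,y)$ and $(x',y')$ independently from the posterior given $\mathcal D$. Let $\mathcal H$ be the event that both draws satisfy $\mathcal G$, and that the four inner products of $\hat x,\hat y$ with $\hat x',\hat y'$ are at most $\delta_n$ in modulus. A posterior draw is a randomized estimator. So by (6.8) and its analogue for $y$, the second condition has probability tending to one.

Put $\tilde L=L\,\mathbb P(\mathcal H\mid\mathcal D)$. The first claim follows, and
$$\mathbb E_0\tilde L^2\le\mathbb E_0[\Psi(x,y)\Psi(x',y');\mathcal H],\tag{6.16}$$
where the two draws are now conditionally independent under $\mathbb P_0$.

*Integration over the relative rotation.* Condition on each side up to a rotation. The relative rotation is Haar distributed. Put $R_x=\hat x\cdot\hat x'$, $S_x=(1-R_x^2)^{1/2}$, $r=\hat x\cdot\hat y$ and $r'=\hat x'\cdot\hat y'$. Let $\phi_k(t)\propto(1-t^2)^{(k-3)/2}$ be the density of a coordinate of a uniform unit vector in $\mathbb R^k$.

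The upper $2\times2$ block of a Haar matrix has entries
$$r,\qquad\sqrt{1-r^2}\,t_1,\qquad\sqrt{1-r^2}\,t_2,\qquad-rt_1t_2+\sqrt{(1-t_1^2)(1-t_2^2)}\,t_3,$$
where $r,t_1,t_2,t_3$ are independent with densities $\phi_n,\phi_{n-1},\phi_{n-1},\phi_{n-2}$. Hence $r'=a_0+b_0t_3$, with
$$a_0=rR_xR_y+\sqrt{1-r^2}\,(R_xS_yt_1+S_xR_yt_2)-rS_xS_yt_1t_2,\qquad b_0=S_xS_y\sqrt{(1-t_1^2)(1-t_2^2)}.$$
On $\mathcal H$ we have $t_1,t_2=O(\delta_n)$. Put $(\xi,\zeta,z_1,z_2)=\sqrt n\,(R_x,R_y,t_1,t_2)$, and expand $\log\phi_{n-2}((r'-a_0)/b_0)$ around $r'$. The restricted density of $(r,r')$, divided by $\phi_n(r)\phi_n(r')$, is at most
$$\frac{1+o(1)}{2\pi(1-\rho^2)}\int_{\mathbb R^2}\exp\Big\{\frac{\rho\,Q}{1-\rho^2}-\frac{|z|^2}2+o(1)(\xi^2+\zeta^2+|z|^2)\Big\}dz,$$
where
$$Q=\rho\xi\zeta+\sqrt{1-\rho^2}\,(\xi z_1+\zeta z_2)-\rho z_1z_2-\tfrac\rho2(\xi^2+\zeta^2+|z|^2).$$
Without the error terms, this Gaussian integral equals the Mehler kernel
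$$\mathsf M(\xi,\zeta)=\frac1{\sqrt{1-\rho^4}}\exp\frac{2\rho^2\xi\zeta-\rho^4(\xi^2+\zeta^2)}{2(1-\rho^4)}.$$
Since $\int\Psi\,\phi_n(r)\,dr=\mathsf w$, the right side of (6.16) is at most
$$(1+o(1))\,\mathbb E_0\big[(\mathsf w\wedge M_0)(\mathsf w'\wedge M_0)\,\mathsf M(\xi,\zeta)\,e^{o(1)(\xi^2+\zeta^2)};\mathcal H'\big].\tag{6.17}$$
Here $\mathcal H'$ keeps the conditions of $\mathcal H$ that do not involve the relative rotation. On $\mathcal H'$ the integrand is at most $e^{o(n)}$.

*The variance of the overlap.* Put $V_x=n^{-1}\sum_jx_j^2x_j'^2$. On $\mathcal H'$, truncating $x_j^2$ and $x_j'^2$ at a level $M_1$ changes $V_x$ by at most $2M_0/M_1^2$. The truncated sum is $C(M_1)n^{-1/2}$-Lipschitz.

For independent vectors with law $N(0,\Theta_x)$, the truncated sum therefore concentrates at an exponential rate that does not depend on $B$. Its mean is close to $\int\theta_x^2=1+\chi_x$ when $M_1$ and $B$ are large. Applying Lemma 6.3 to $x$ and to $x'$, with $\eta$ small, gives
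$$\mathbb P_0\big(\mathcal H',\ |V_x-1-\chi_x|>\delta\big)\le e^{-c(\delta)n}$$
for each $\delta>0$. The same holds for $V_y$. So in (6.17) we may assume that $V_x\to1+\chi_x$ and $V_y\to1+\chi_y$.

*Integration over signs.* By rotation invariance, given $\mathcal D$ and all absolute values, the signs of the coordinates are independent and uniform. So $\xi$ and $\zeta$ are conditionally independent Rademacher sums, with variances $V_x+o(1)$ and $V_y+o(1)$. Their coefficients are $O(n^{-1/4})$ by the eighth-moment bound. They are therefore asymptotically Gaussian, and they are sub-Gaussian with the same variances.

The quadratic form in the exponent of $\mathsf M$ is strictly dominated by
$$\frac{\xi^2}{2(1+\chi_x)}+\frac{\zeta^2}{2(1+\chi_y)}$$
exactly when $\rho^4\chi_x\chi_y<1$. The integrand is thus uniformly integrable. The conditional mean of $\mathsf Me^{o(1)(\xi^2+\zeta^2)}$ tends to the corresponding Gaussian integral, which is $(1-\kappa)^{-1/2}$.

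Finally, (6.15) gives
$$\mathbb E_0(\mathsf w\wedge M_0)(\mathsf w'\wedge M_0)=\mathbb E_0\big(\mathbb E_0[\mathsf w\wedge M_0\mid\mathcal D]\big)^2\le1+o(1).$$
So (6.17) is at most $(1-\kappa)^{-1/2}+o(1)$. ∎

### 6.5. Proofs of Theorems 4.1 and 4.2

*Theorem 4.1.* The measure $\mu^1$ lives on $(0,\infty)$, which has $\mu^0$-mass $c$. The Cauchy–Schwarz inequality gives $1+\chi\ge1/c$, with equality only if $\mu^1$ is the normalized restriction of $\mu^0$. This determines the Cauchy transform of $\nu$ on an open set, and so determines $\nu$. This proves (i).

For $B=1$, the statistic $\mathcal T$ and the estimator of Theorem 3.2 depend only on the ranges of $K_x$ and $K_y$. Their performance is therefore the same for all covariances and directions. So $\beta(\kappa_1)$ and $m_{x,1}$ are attainable uniformly.

Conversely, $H=\delta_1$ and $\nu=\delta_{1-c}$ satisfy Assumption c, and by (4.1) they give $\theta=\theta_1$. Theorems 3.2(ii) and 3.3(ii) for this configuration give the matching bounds. ∎

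*Theorem 4.2.* By Lemmas 6.1 and 2.1(ii), uniformly on the set that defines $T_B$,
$$\max(\operatorname{spr}(fg),1)=\max\big(\rho^2|\tau(\Theta_xf)\tau(\Theta_yg)|,1\big)+o(1).$$
If $\kappa_B>1$, the maximizer therefore satisfies $\hat f=\pm(\Theta_x-I)/\sqrt{\chi_{x,B}}+o(1)$, and likewise for $\hat g$.

Since $\Theta_x$ vanishes on the kernel, $\hat f_0^2\to1/\chi_{x,B}$ and $\|\hat\Theta_x-\Theta_x\|\to0$. As $T_B\to\rho^2\sqrt{\chi_{x,B}\chi_{y,B}}$, we get $\hat\rho^2\to\rho^2$. The estimated filters thus converge in operator norm, and the spectral gap of Section 6.3.1 gives the claim on the eigenvector. ∎
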